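\documentclass[letterpaper, 11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, cite, mathtools}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{algorithm*}{Algorithm}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\id}{1_\Gamma}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathrm O}}
\newcommand{\cost}{{\mathrm{cost}}}

\title{Shortest Non-zero Paths in Group-Labeled Graphs\\ via Menger's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{shortest non-zero path problem} asks for a shortest $s$--$t$ path whose label is not the identity, in a graph whose edges carry group elements and nonnegative lengths.
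Iwata and Yamaguchi (2022) solved it for every group in $\OO(m \log n)$ time, by an algorithm that keeps track of nested blossoms.

We give a simpler, self-contained proof of their theorem.
We first discard the labels and compute, for each edge, the length of a shortest $s$--$t$ path through it.
This is a disjoint paths problem of the kind studied by Suurballe and Tarjan (1984), and we settle it by one covering argument and one application of Menger's theorem.
The labels serve only to select the edge.
As a byproduct, the running time improves to $\OO(m + n \log n)$.
\end{abstract}

\section{Introduction}
Shortest path problems with a side constraint often need tools well beyond Dijkstra's algorithm~\cite{Dijkstra}.
A standard example is to find a shortest $s$--$t$ path with an odd number of edges in an undirected graph with nonnegative lengths.
The classical solution goes through weighted matching (see \cite[\S~29.11e]{Schrijver2003}), and Derigs~\cite{Derigs1985} turned it into an $\OO(m \log n)$-time algorithm for graphs with $n$ vertices and $m$ edges.

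Group labels express many such constraints at once.
Each edge carries an element of a group $\Gamma$, which is inverted when the edge is traversed backward, and a path is \emph{non-zero} if the product of the elements along it differs from the identity $\id$.
Parity is the case $\Gamma = \ZZ_2$, and the fundamental group of a surface yields homotopy constraints.

For the problem of finding a shortest non-zero $s$--$t$ path, Kobayashi and Toyooka~\cite{KT2017} handled finite abelian groups in randomized pseudopolynomial time, and Yamaguchi~\cite{Yamaguchi2016} treated a wider class of groups through weighted linear matroid parity.
Arbitrary groups were reached by Yamaguchi~\cite{Yamaguchi2020} and by Iwata and Yamaguchi~\cite{IY2022}.
This paper gives a new proof of the main theorem of the latter work.
As there, multiplication, inversion, and equality tests in $\Gamma$ count as elementary operations, and so do arithmetic and comparisons on lengths.

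\begin{theorem}[Iwata and Yamaguchi~\cite{IY2022}]\label{thm:main}
For any group $\Gamma$, the shortest non-zero path problem in a connected $\Gamma$-labeled graph with $n$ vertices and $m$ edges can be solved deterministically with $\OO(m \log n)$ elementary operations.
\end{theorem}

The only earlier proof that we know is the one in \cite[\S~5]{IY2022}, whose algorithm simulates repeated blossom shrinking.
Its lower bound is weak duality for a linear program, shown by an induction over paths with three cases.
Its upper bound carries five invariants through the run of the algorithm and builds the paths recursively, again in three cases.
Both parts have to control two things together: that a walk repeats no vertex, and that it has the right label.

Our proof separates these two concerns.
Like \cite{IY2022}, we start from a shortest-path tree $T$ rooted at $s$, and call an edge \emph{inconsistent} if it closes a non-zero cycle with $T$.
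Suppose that the $s$--$t$ path in $T$ has label $\id$, since otherwise it is the answer.
For an $s$--$t$ path to be non-zero, it is then necessary to have \emph{at least one} inconsistent edge, and sufficient to have \emph{exactly one}.
The key point is that these two conditions give the same minimum length.
It is therefore enough to know the length of a shortest $s$--$t$ path through each edge $e$.
Such a path is just a pair of disjoint paths from $\{s, t\}$ to the ends of $e$, so neither groups nor blossoms are involved.

We show that these lengths are given by distances in an auxiliary directed graph.
The lower bound comes from covering an interval by smaller intervals.
The upper bound comes from Menger's theorem, which takes over the task of making paths disjoint.
Neither argument refers to the run of an algorithm, and the key point above then follows from a single inequality, \eqref{eq:monotone}.
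Beyond Menger's theorem, we assume only Dijkstra's algorithm with a binary heap.

Several ingredients are borrowed.
The tree, the inconsistent edges, and the quantity $h$ of Section~\ref{sec:pre} are from \cite{IY2022}.
Suurballe and Tarjan~\cite{ST1984} computed shortest pairs of edge-disjoint paths from one source to all sinks, by a Dijkstra-like search that splits a shortest-path tree.
Our distance formula and our search are vertex-disjoint, undirected versions of theirs, although we prove everything directly.
The auxiliary graph is also closely related to the one behind the linear program in \cite{IY2022} (see the remark in Section~\ref{sec:correct}).
Disjoint paths were used for shortest odd paths by J\"uttner et al.~\cite{JKMPSY2024} as well, there in order to handle negative edges.
Our contribution is the reduction to a problem without labels, together with the short analysis of that problem.

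Since the analysis is independent of how the distances are computed, standard data structures give a better bound with no further correctness proof.

\begin{theorem}\label{thm:fast}
The bound in Theorem~\ref{thm:main} can be replaced by $\OO(m + n \log n)$.
\end{theorem}

Section~\ref{sec:pre} fixes notation and collects basic facts.
Section~\ref{sec:through} determines the length of a shortest path through an edge.
Section~\ref{sec:algorithm} gives the algorithm and finishes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:fast}, on which nothing else depends, proves Theorem~\ref{thm:fast}.

\section{Preliminaries}\label{sec:pre}
Let $\Gamma$ be any group, written multiplicatively.
A \emph{$\Gamma$-labeled graph} is a loopless undirected graph $G = (V, E)$, with parallel edges allowed, in which each edge $e = \{u, v\}$ has labels $\psi(e, uv) \in \Gamma$ and $\psi(e, vu) = \psi(e, uv)^{-1}$ for its two directions.
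A \emph{path} $Q = (v_0, e_1, v_1, \dots, e_k, v_k)$ has no repeated vertex, and $k = 0$ is allowed.
Its vertex and edge sets are $V(Q)$ and $E(Q)$.
Its \emph{label} is $\psi(Q) \coloneqq \psi(e_1, v_0v_1) \cdots \psi(e_k, v_{k-1}v_k)$, and its \emph{length} under $\ell \in \RR_{\geq 0}^E$ is $\ell(Q) \coloneqq \sum_{i} \ell(e_i)$.

\begin{problem}[Shortest Non-zero Path]
\begin{description}
  \setlength{\itemsep}{0mm}
\item[]
\item[Input:]
  A connected $\Gamma$-labeled graph $G = (V, E)$, lengths $\ell \in \RR_{\geq 0}^{E}$, and vertices $s \neq t$.
\item[Goal:]
  Return a shortest path among the $s$--$t$ paths $Q$ with $\psi(Q) \neq \id$, or report that there is none.
\end{description}
\end{problem}

Throughout, $T \subseteq E$ is a \emph{shortest-path tree} rooted at $s$: a spanning tree in which, for every vertex $v$, the $s$--$v$ path $P_v$ is a shortest $s$--$v$ path of $G$.
We write $d(v) \coloneqq \ell(P_v)$ and $\psi_T(v) \coloneqq \psi(P_v)$.
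The set of descendants of a vertex $x$, including $x$, is $D_x \coloneqq \{\, v \in V \mid x \in V(P_v) \,\}$.

\begin{definition}[Edges Relative to $T$]\label{def:edges}
An edge $e = \{u, v\}$ is \emph{consistent} if $\psi_T(u) \cdot \psi(e, uv) = \psi_T(v)$, a condition symmetric in $u$ and $v$, and it is \emph{inconsistent} otherwise.
It \emph{crosses} a vertex $x$ if exactly one of $u$ and $v$ lies in $D_x$.
We also put
\[
  h(e) \coloneqq d(u) + \ell(e) + d(v), \qquad c(e, v) \coloneqq d(u) + \ell(e) - d(v) = h(e) - 2d(v),
\]
and call $c(e, v)$ the \emph{cost} of $e$ directed toward $v$.
\end{definition}

Thus costs are the usual reduced lengths.
All edges of $T$ are consistent, and no edge crosses $s$.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{itemize}
  \setlength{\itemsep}{.5mm}
\item[$(1)$] All costs are nonnegative, and an edge of $T$ directed away from $s$ has cost $0$.
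\item[$(2)$] If $e$ crosses $x$, then $h(e) \geq 2d(x)$.
\item[$(3)$] An $s$--$t$ path with no inconsistent edge has label $\psi_T(t)$. An $s$--$t$ path with exactly one inconsistent edge has a different label.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$~For $e = \{u, v\}$ we have $d(v) \leq d(u) + \ell(e)$, with equality if $e$ is the last edge of $P_v$.

\smallskip\noindent
$(2)$~If $v$ is the end of $e$ in $D_x$, then $h(e) = c(e, v) + 2d(v) \geq 2d(v) \geq 2d(x)$.

\smallskip\noindent
$(3)$~The label of an $x$--$y$ path of consistent edges telescopes to $\psi_T(x)^{-1} \psi_T(y)$.
This gives the first claim.
If the only inconsistent edge is $e$, traversed from $u$ to $v$, then the label is $\psi_T(u)\, \psi(e, uv)\, \psi_T(v)^{-1} \cdot \psi_T(t) \neq \psi_T(t)$.
\end{proof}

We use Menger's theorem in the following form (see \cite[\S\S~9.1--9.2]{Schrijver2003}).
The time bound is that of two searches for an augmenting path.

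\begin{theorem}[Menger]\label{thm:menger}
Let $A$ and $B$ be nonempty, not necessarily disjoint, vertex sets in a directed graph.
Suppose that, for every vertex $y$, some directed path from $A$ to $B$ avoids $y$.
Then there are two vertex-disjoint directed paths from $A$ to $B$, and they can be found in linear time.
\end{theorem}

\section{Shortest Paths through an Edge}\label{sec:through}
Labels play no role in this section.
Let $Q$ be an $s$--$t$ path through an edge $e$.
Deleting $e$ leaves two disjoint paths, the \emph{legs} of $Q$, which we direct from $s$ and from $t$ toward the ends of $e$.
Let $\cost(Q, e)$ be the total cost of the directed edges on the legs.
The values of $d$ telescope along each leg and $d(s) = 0$, so
\begin{equation}\label{eq:length}
  \ell(Q) = \cost(Q, e) + h(e) - d(t).
\end{equation}
We show that the least possible value of $\cost(Q, e)$ is a distance in the following graph.

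\begin{definition}[Auxiliary Graph]\label{def:H}
The directed graph $H$ has node set $V \cup E$ and two kinds of arcs:
\begin{itemize}
  \setlength{\itemsep}{.5mm}
\item an arc $x \to e$ of length $0$ whenever the edge $e$ crosses the vertex $x$;
\item an arc $e \to w$ of length $c(e, w)$ whenever the vertex $w$ is an end of the edge $e$.
\end{itemize}
Let $p(z) \in [0, +\infty]$ be the distance in $H$ from $t$ to a node $z$.
For $e \in E$, put
\[
  \lambda(e) \coloneqq p(e) + h(e) - d(t).
\]
\end{definition}

Informally, an arc $x \to e$ says that two legs meeting at $x$ can be rerouted along $T$ to reach $e$ at no extra cost, and an arc $e \to w$ extends one leg across $e$ so that the two meet at $w$.
The next two lemmas show that $\lambda(e)$ is the minimum length of an $s$--$t$ path through $e$.

\begin{lemma}\label{lem:lower}
Every $s$--$t$ path $Q$ through an edge $e$ satisfies $\ell(Q) \geq \lambda(e)$.
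\end{lemma}

\begin{proof}
By \eqref{eq:length}, we must show that $\cost(Q, e) \geq p(e)$.
To each edge $f$ on a leg with $p(f) < +\infty$, assign the interval $[\,p(f),\, p(f) + c(f, w))$, where $w$ is the end toward which $f$ is directed.
These intervals have total length at most $\cost(Q, e)$, so it suffices to show that they cover every real $\theta$ with $0 \leq \theta < p(e)$.

Let $X \coloneqq \{s\} \cup \{\, x \in V \mid p(x) \leq \theta \,\}$, and note that $t \in X$.
For $v \in V$, let $r(v)$ be the last vertex of $P_v$ that lies in $X$.
For every edge $f = \{u, w\}$,
\begin{equation}\label{eq:separate}
  r(u) \neq r(w) \quad \Longrightarrow \quad p(f) \leq \theta.
\end{equation}
Indeed, if $r(u) \neq r(w)$, then some $x \in X \setminus \{s\}$ lies on exactly one of $P_u$ and $P_w$.
Thus $f$ crosses $x$, and $p(f) \leq p(x) \leq \theta$.

As $p(e) > \theta$, the map $r$ takes the same value $b$ at both ends of $e$.
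The legs are disjoint, so one of them avoids $b$.
This leg starts at a vertex $a \in \{s, t\} \subseteq X$, where $r(a) = a \neq b$, and it finishes at an end of $e$.
Hence it traverses an edge $f$ from some $u$ with $r(u) \neq b$ to some $w$ with $r(w) = b$.
Since $w \neq b$, we have $w \notin X$.
Together with \eqref{eq:separate}, this gives
\[
  p(f) \leq \theta < p(w) \leq p(f) + c(f, w). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
Given a shortest path $(t = x_0, e_1, x_1, \dots, x_{k-1}, e_k)$ from $t$ to $e_k$ in $H$, one can find in $\OO(n)$ time an $s$--$t$ path $Q$ in $G$ with
\[
  e_k \in E(Q) \subseteq T \cup \{e_1, \dots, e_k\} \quad\text{and}\quad \ell(Q) \leq \lambda(e_k).
\]
\end{lemma}

\begin{proof}
Form a directed graph $K$ on $V$ by directing $T$ away from $s$ and adding, for each $1 \leq i < k$, a copy of $e_i$ directed toward $x_i$.
The $x_i$ are distinct, so $K$ has fewer than $2n$ arcs.
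By Lemma~\ref{lem:basic}(1), their total cost is $\sum_{i=1}^{k-1} c(e_i, x_i) = p(e_k)$.

We verify Menger's condition in $K$ for $\{s, t\}$ and the set of ends of $e_k$.
Fix $y \in V$, and let $R$ be the set of vertices that can be reached from $\{s, t\}$ by a directed path avoiding $y$.
Clearly $x_0 = t \in R \cup \{y\}$.
Suppose that $x \coloneqq x_{i-1} \in R \cup \{y\}$, where $1 \leq i \leq k$.
Since $e_i$ crosses $x$, we can write $e_i = \{u, v\}$ with $u \notin D_x$ and $v \in D_x$.
If $y \in D_x$, then $P_u$ avoids $y$, so $u \in R$.
If $y \notin D_x$, then $x \in R$ and the tree path from $x$ down to $v$ avoids $y$, so $v \in R$.
Thus $e_i$ has an end in $R$, and for $i < k$ the copy of $e_i$ gives $x_i \in R \cup \{y\}$.
By induction, $e_k$ has an end in $R$.

Theorem~\ref{thm:menger} now yields, in $\OO(n)$ time, two vertex-disjoint directed paths in $K$ from $s$ and $t$ to the two ends of $e_k$.
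Joined by $e_k$, they form an $s$--$t$ path $Q$ and are its legs.
Costs are nonnegative, so $\cost(Q, e_k) \leq p(e_k)$, and \eqref{eq:length} gives $\ell(Q) \leq \lambda(e_k)$.
\end{proof}

\section{An \texorpdfstring{$\OO(m \log n)$}{O(m log n)}-Time Algorithm}\label{sec:algorithm}
We now bring back the labels and prove Theorem~\ref{thm:main}.

\subsection{Algorithm Description}\label{sec:description}
The algorithm follows a shortest path of $H$ toward a best inconsistent edge, and stops at the first inconsistent edge on the way.

\begin{algorithm*}[{{\sc NonzeroPath}$[G, \ell, s, t]$}]
\begin{description}
  \setlength{\itemsep}{0mm}
\item[]
\item[Input:]
  An instance of the shortest non-zero path problem.
\item[Output:]
  A shortest non-zero $s$--$t$ path, or ``NO'' if there is none.
\item[Step 1.]\vspace{1mm}
  Compute $T$, $d$, and $\psi_T$. If $\psi_T(t) \neq \id$, then return $P_t$.
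\item[Step 2.]
  Compute the distances $p$ in $H$, with predecessors on shortest paths from $t$.
\item[Step 3.]
  If no inconsistent edge $e$ has $\lambda(e) < +\infty$, then return ``NO''.
  Otherwise, choose an inconsistent edge $e$ minimizing $\lambda(e)$, and trace a shortest path $(t = x_0, e_1, x_1, \dots, x_{k-1}, e_k = e)$ in $H$.
\item[Step 4.]
  Let $j$ be the least index such that $e_j$ is inconsistent.
  Apply Lemma~\ref{lem:upper} to $(x_0, e_1, \dots, x_{j-1}, e_j)$, and return the resulting path $Q$.
\end{description}
\end{algorithm*}

\subsection{Correctness}\label{sec:correct}

\begin{lemma}\label{lem:correct}
{\sc NonzeroPath} solves the shortest non-zero path problem.
\end{lemma}

\begin{proof}
If $\psi_T(t) \neq \id$, then $P_t$ is non-zero and is shortest among all $s$--$t$ paths.
So let $\psi_T(t) = \id$.
By Lemma~\ref{lem:basic}(3), every non-zero $s$--$t$ path contains an inconsistent edge $f$, and by Lemma~\ref{lem:lower} its length is at least $\lambda(f)$.
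Hence the answer ``NO'' is correct when it is given, and otherwise every non-zero $s$--$t$ path has length at least $\lambda(e)$.

Initial segments of the path traced in Step~3 are shortest paths in $H$.
For $1 \leq i < k$, we therefore have $p(e_{i+1}) = p(e_i) + c(e_i, x_i) = p(e_i) + h(e_i) - 2d(x_i)$.
As $e_{i+1}$ crosses $x_i$, Lemma~\ref{lem:basic}(2) gives
\begin{equation}\label{eq:monotone}
  \lambda(e_{i+1}) - \lambda(e_i) = h(e_{i+1}) - 2d(x_i) \geq 0.
\end{equation}
Thus $\ell(Q) \leq \lambda(e_j) \leq \lambda(e)$.
Finally, $e_j \in E(Q) \subseteq T \cup \{e_1, \dots, e_j\}$, so $e_j$ is the only inconsistent edge of $Q$.
By Lemma~\ref{lem:basic}(3), $Q$ is non-zero.
\end{proof}

\begin{remark}
The relation to \cite[\S~5.2]{IY2022} is as follows.
For a consistent edge $e$, each two-arc walk $x \to e \to w$ in $H$ corresponds to an arc from $w$ to $x$ in the auxiliary graph there, of length $c(e, w) + d(w) - d(x)$.
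The search in \cite{IY2022} starts from the inconsistent edges, and serves one labeling and all targets $t$.
Ours runs in the opposite direction, and serves one target and all labelings.
\end{remark}

\subsection{Computational Time Analysis}\label{sec:time}
The following lemma and Lemma~\ref{lem:correct} together prove Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:time}
{\sc NonzeroPath} can be carried out with $\OO(m \log n)$ elementary operations.
\end{lemma}

\begin{proof}
Since $G$ is connected, $n = \OO(m)$.
Step~1 takes $\OO(m \log n)$ time by Dijkstra's algorithm, and Steps~3 and~4 take $\OO(m)$ time.

For Step~2 we run Dijkstra's algorithm on $H$ without listing its arcs.
Arcs entering $E$ have length $0$.
So when a vertex $x$ is scanned, every unscanned edge $e$ that crosses $x$ receives its final value $p(e) = p(x)$ and predecessor $x$, and we scan $e$ at once by relaxing its two outgoing arcs.
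The heap then holds only vertices and undergoes $\OO(m)$ operations, each taking $\OO(\log n)$ time.

It remains to list the unscanned edges that cross $x$, where we may assume $x \neq s$.
An edge crosses $x$ if and only if the path in $T$ between its ends uses the tree edge from $x$ to its parent.
We maintain the forest $F$ obtained from $T$ by deleting the parent edges of the scanned vertices.
Then the unscanned edges are exactly those with both ends in the same tree of $F$.
Deleting the parent edge of $x$ splits one tree in two, and we want the edges of $G$ that join the two parts.

Following Even and Shiloach~\cite{ES1981}, we traverse both parts in lockstep until one traversal ends.
This finds the vertex set $S$ of a part no larger than the other in $\OO(|S|)$ time.
We then inspect all edges of $G$ incident to $S$, and report the unscanned ones with exactly one end in $S$.
The work is proportional to the sum of the degrees in $G$ of the vertices in $S$.
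Whenever a vertex belongs to $S$, the size of its tree is at least halved, so this happens at most $\log_2 n$ times.
The total is $\OO(m \log n)$.
\end{proof}

\section{An \texorpdfstring{$\OO(m + n \log n)$}{O(m + n log n)}-Time Implementation}\label{sec:fast}
Here we use two standard tools.
A Fibonacci heap supports insertion and key decrease in $\OO(1)$ amortized time, and extraction of a minimum in $\OO(\log n)$ amortized time~\cite{FT1987}.
After linear-time preprocessing of a rooted tree, one can find in $\OO(1)$ time the lowest common ancestor of two vertices~\cite{BF2000} and the ancestor of a vertex at a given depth~\cite{BF2004}.
We compress $H$ with the overlapping power-of-two ranges familiar from range minimum queries~\cite{BF2000}.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
With a Fibonacci heap, Step~1 takes $\OO(m + n \log n)$ time, so only Step~2 needs attention.
Call a subpath of some $P_v$ a \emph{segment}, and call it a \emph{block} if its number of vertices is a power of two.
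There are $\OO(n \log n)$ blocks, and we identify the one-vertex blocks with the vertices.
Every segment is the union of at most two blocks, namely the longest ones that it contains at its top and at its bottom.
The vertices crossed by an edge $e$ are those on the tree path between its ends, except for the lowest common ancestor of the ends.
They form at most two segments, and hence a union of at most four blocks, which can be located in $\OO(1)$ time.

Let $H'$ have the blocks and the edges of $G$ as its nodes.
Each block with more than one vertex receives arcs of length $0$ from its two halves.
Each $e \in E$ receives arcs of length $0$ from its at most four blocks, and keeps its two outgoing arcs from $H$.
Then $H'$ has size $\OO(m + n \log n)$ and can be built within that time.
It has a path from $x \in V$ to $e \in E$ with no inner node in $V \cup E$ if and only if $e$ crosses $x$, and such a path has length $0$.
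So $H'$ and $H$ have the same distances on $V \cup E$.

Run Dijkstra's algorithm on $H'$ from $t$.
Every arc entering a node outside $V$ has length $0$, so such a node can be scanned as soon as it is reached, without entering the heap.
As the predecessor of $e \in E$ in $H$, we record the vertex most recently extracted from the heap.
There are at most $n$ extractions and $\OO(m)$ other heap operations, and the remaining work is linear in the size of $H'$.
\end{proof}

\end{document}
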